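# Deterministic truncation below the rank: a dichotomy for minor-closed classes

Claude

*Autonomous unpublished manuscript*

## Abstract

Lokshtanov, Misra, Panolan and Saurabh showed that the $k$-truncation of a linear matroid of rank $n$ can be represented in deterministic polynomial time. Their representation uses polynomials of degree $n-1$, or a field extension of degree $nk$. Gabidulin codes reduce the extension degree to $n$, which is optimal for linear maps that do not depend on the input.

We go below this bound for every proper minor-closed class of matroids representable over a prime field, and for many classes over other fields. In deterministic polynomial time we obtain degree
$$k^{O(\min\{\log k,\ \log\log n\})}\,\mathrm{polylog}\,n,$$
and also degree $k^{O(\log(1/\varepsilon))}n^{\varepsilon}$ for every fixed $\varepsilon>0$. For regular matroids we obtain $O(k\log^3 n)$, which is optimal up to the logarithmic factor. In contrast, degree $k^{O(1)}n^{1-\varepsilon}$ for all binary matroids would solve the remote point problem and refute a nondeterministic hardness hypothesis for decoding.

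## 1. Introduction

Throughout, $\mathbb F$ is an explicitly given finite field or $\mathbb Q$, and $A$ is an $n\times m$ matrix of rank $n\ge4$ over $\mathbb F$. We write $M(A)$ for its column matroid. We assume $2\le k\le n$, and logarithms are to base 2.

The *$k$-truncation* of $M(A)$ has as independent sets the independent sets of $M(A)$ of size at most $k$. The number $k$ is part of the input, so polynomial time excludes $m^{O(k)}$.

### 1.1 Previous results

- A random projection represents the truncation over an extension of degree $O(k\log m)$ of a finite field (see Marx [21]). Derandomizing it by examining all $k$-sets takes time $m^{O(k)}$.
- The main theorem of Lokshtanov, Misra, Panolan and Saurabh [20] gives, in deterministic polynomial time, a representation over $\mathbb F(X)$ with entries of degree less than $n$. Independence is tested with $O(n^2k^3)$ field operations. For prime fields and fields of small characteristic they also obtain a finite extension, of degree at least $nk$.
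- The Moore matrix of a Gabidulin code [11] gives extension degree $n$. This is standard in the theory of maximally recoverable codes [4, 14]. For $k<n$, no linear map chosen independently of $A$ does better (see [7]).
- Better bounds follow from known work for some special inputs. Sparse matrices, including incidence matrices of graphs, can first be compressed with a BCH code, as in [14]. Cographic matroids can be handled with the deterministic graph sketches of Izumi, Emek, Wadayama and Masuzawa [16].

To my knowledge, $n$ was the best extension degree obtainable in deterministic polynomial time for a general proper minor-closed class.

### 1.2 New results

A *$k$-sketch of dimension $d$* is a $d\times m$ matrix over $\mathbb F$ itself that has the same independent column sets of size at most $k$ as $A$.

Call a minor-closed class of matroids *thin* if it omits some $U_{2,\ell}$, some $U_{\ell-2,\ell}$, and, for every prime $p$, some $\mathbb F_p$-representable matroid. Since $\mathrm{PG}(2,p)$ is representable only in characteristic $p$, the following classes are thin:

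- every proper minor-closed class of $\mathbb F_p$-representable matroids, and in particular of binary matroids;
- the $\mathbb F_{p^a}$-representable matroids that exclude a fixed $\mathbb F_p$-representable minor;
- the $\mathbb Q$-representable matroids with no $U_{2,\ell}$ or $U_{\ell-2,\ell}$ minor.

Put $\mu=\min\{k,\log n\}$.

**Theorem 1.** *Fix a thin class $\mathcal C$. Given $A$ with $M(A)\in\mathcal C$ and given $k$, one can compute in deterministic polynomial time a $k$-sketch of dimension $d\le n$ with*
$$d=O\big(k^{3+3\log\mu}\log^8n\big).$$
*The same $d$ is $O_\varepsilon(k^{O(\log(1/\varepsilon))}n^\varepsilon)$ for every $\varepsilon\in(0,1/2]$. One can also compute in deterministic polynomial time:*

1. *a representation of the $k$-truncation over $\mathbb F(X)$ with entries of degree less than $d$, in which independence can be tested with $O(dk^2)$ operations in $\mathbb F$;*
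2. *if $\mathbb F$ is finite of characteristic $p$, a representation over an extension of degree $O(d\log p)$, and of degree exactly $d$ if $p$ is polynomially bounded.*

Thus $d$ replaces the rank $n$ in the main theorem of [20]. The dependence on $n$ becomes polylogarithmic, and $d=n^{o(1)}$ whenever $k=n^{o(1)}$. The proof applies more generally, for example to all $0/1$ matrices of bounded VC dimension (Theorem 6).

**Theorem 2.** *If $A$ is totally unimodular, the conclusions of Theorem 1 hold over every $\mathbb F$ with $d=O(k\log^3n)$. Moreover, for an absolute constant $C$, the $k$-truncation can be represented in deterministic polynomial time over any given finite field $\mathbb F$ with $\log|\mathbb F|\ge(k\log n)^C$, with no extension.*

The authors of [20] asked for deterministic truncation over $\mathbb F$ itself when $\mathbb F$ is large. Theorem 2 provides it for regular matroids, with a bit length polynomial in that used by random projection.

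The following hypothesis is a weak form of the "demi-hardness" of learning parity with noise, an assumption used for example in [19].

**Hypothesis H.** For every $\gamma>0$, no nondeterministic polynomial-time algorithm has the following behaviour for all large $N$ and all $H\in\mathbb F_2^{N\times 2N}$. It accepts $(H,y)$ for at least half of the vectors $y\in\mathbb F_2^N$, and it rejects whenever $y$ is a sum of at most $N^\gamma$ columns of $H$.

**Theorem 3.**

1. *For $k\ge3$, every representation of the $k$-truncation of $M(K_{k+2})$ over $\mathbb F_{2^r}$ has $r\ge k+1$.*
2. *Suppose that, for some constants $a,\varepsilon>0$, a deterministic polynomial-time algorithm represents the $k$-truncation of every binary matrix over $\mathbb F_{2^r}$ with $r=O((k\log m)^an^{1-\varepsilon})$. Then there are $\gamma>0$ and a deterministic polynomial-time algorithm that, given $H\in\mathbb F_2^{n\times m}$ with $m\le n^2$ and $n$ large, finds a vector that is not a sum of at most $n^\gamma$ columns of $H$. Consequently, Hypothesis H is false.*

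The task in part 2 is the *remote point problem*. Even for $m=2n$, the best known algorithms achieve only $\Theta(\log n)$ in place of $n^\gamma$ [3, 25].

Theorems 1 and 3 together give a dichotomy.

**Corollary 4.** *Let $\mathcal C$ be a minor-closed class of binary matroids.*

- *If $\mathcal C$ is proper, then for every $\varepsilon>0$ it has a deterministic polynomial-time truncation algorithm with extension degree $k^{O_\varepsilon(1)}n^\varepsilon$.*
- *If $\mathcal C$ contains all binary matroids and Hypothesis H holds, then for no $\varepsilon>0$ does it have one with degree $k^{O(1)}n^{1-\varepsilon}$.*

**Scope.** All upper bounds are unconditional. I do not improve on degree $n$ for arbitrary matrices, and Theorem 3 shows that a polynomial improvement there would refute Hypothesis H. For general thin classes, the polylogarithmic bound is quasi-polynomial in $k$. Whether $(k\log n)^{O(1)}$ is achievable for them remains open.

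**Method.** The main step is to find at most half of the rows that meet the support of every sufficiently heavy combination of $k$ columns. There are too many combinations to list. We instead hit a polynomial-size family of test sets, built by applying low-crossing orderings recursively inside the zone that each column crosses. This recursion, Lemma 8, is the main new ingredient.

## 2. From sketches to truncations

The ingredients of this section are known.

**Lemma 5.** *From a $k$-sketch of dimension $d\le n$, the representations in parts 1 and 2 of Theorem 1 can be computed in deterministic polynomial time.*

*Proof.* Let $\mathbb F=\mathbb F_q$ with $q=p^a$, and let $\mathbb K$ be any extension of degree at least $d$. Identify $\mathbb F^d$ with a subspace of $\mathbb K$. Replace each column $z$ of the sketch by
$$(z,z^q,\dots,z^{q^{k-1}})^T. \tag{1}$$
This map is $\mathbb F$-linear, so it preserves dependencies.

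Suppose $z_1,\dots,z_j$ are independent and $j\le k$. A dependency among the first $j$ rows of their images would give a nonzero polynomial $\sum_{i<j}c_iY^{q^i}$ vanishing on their span. The span has $q^j$ elements, which exceeds the degree. Hence (1) represents the truncation.

An extension of degree exactly $d$ can be built in time $\mathrm{poly}(p,a,d)$ [24]. For arbitrary $p$ we use three algorithms, each deterministic and polynomial in the degrees and $\log p$.

- Adleman and Lenstra [1] construct $\mathbb F_{p^{d'}}$ for some $d'$ with $d\le d'=O(d\log p)$.
- Lenstra [18] converts, in both directions, between a model of $\mathbb F_{p^t}$ and a list of irreducible polynomials over $\mathbb F_p$, one of each prime degree dividing $t$.
- Lenstra [18] finds an isomorphism between two given finite fields of the same size.

The first two produce $\mathbb F_{p^{ad'}}$. The third identifies $\mathbb F$ with the fixed field of $z\mapsto z^q$ in it. This proves part 2.

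For part 1, suppose first that the characteristic is $0$ or exceeds $d$. Read each column as a polynomial $P$ of degree less than $d$, and use $(P,P',\dots,P^{(k-1)})^T$. This represents the truncation by the Wronskian criterion, as in [20].

Otherwise $p\le d$. Build $\mathbb K=\mathbb F[X]/(f)$ with $\deg f=d$, and read the entries of (1) as polynomials of degree less than $d$. This lift is $\mathbb F$-linear, and a minor that is nonzero modulo $f$ is nonzero. So the lift also represents the truncation.

In both cases the first row lists the columns of the sketch. Gaussian elimination on them tests independence with $O(dk^2)$ operations. ∎

## 3. Sketching tame matrices

Two vectors have the same *type* if one is a nonzero multiple of the other. For integers $c,\nu\ge2$, call $A$ *$(c,\nu)$-tame* if, for every $s\ge1$:

- every submatrix with $s$ columns has at most $cs^\nu$ row types;
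- every submatrix with $s$ rows has at most $cs^\nu$ column types.

A $0/1$ matrix of bounded VC dimension is tame, by the Sauer–Shelah lemma applied to it and to its transpose.

**Theorem 6.** *Fix $c$ and $\nu$. Given a $(c,\nu)$-tame matrix, one can compute in deterministic polynomial time a $k$-sketch of dimension $d\le n$ with*
$$d=O\big(k^{\nu+1+(2\nu-1)\log\mu}\log^{3\nu+2}n\big).$$
*The same $d$ is $O_\varepsilon(k^{O(\nu\log(1/\varepsilon))}n^\varepsilon)$ for every $\varepsilon\in(0,1/2]$.*

In this section constants may depend on $c$ and $\nu$. Let $\Sigma_k\subseteq\mathbb F^n$ be the set of linear combinations of at most $k$ columns of $A$.

### 3.1 Ordering the rows

The next lemma is the reweighting argument of Chazelle and Welzl [5], adapted to allow scalars.

**Lemma 7.** *Given a set $Y$ of $y\ge2$ rows, one can compute in polynomial time an ordering of $Y$ and nonzero scalars $(\lambda_i)_{i\in Y}$ with the following property. For every column $x$, the sequence $(\lambda_ix_i)_{i\in Y}$ changes value $O(y^{1-1/\nu}\log y)$ times.*

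*Proof.* Restrict $A$ to the rows in $Y$ and retain one column of each type. Give each of these at most $cy^\nu$ columns weight 1. Initially all rows are active.

A *link* is a triple $(i,j,\lambda)$, where $i\ne j$ are active rows and $\lambda$ is either $1$ or a ratio $x_i/x_j$ of nonzero entries of a retained column. A column $x$ *crosses* the link if $x_i\ne\lambda x_j$. There are $y^{O(1)}$ links.

While $u\ge2$ rows are active, choose a link crossed by the smallest fraction $\delta_u$ of the total weight. Double the weights of the columns crossing it, and deactivate one of its two rows. Every component formed by the chosen links always has exactly one active row. So the chosen links finally form a spanning tree on $Y$.

We claim that $\delta_u=O(u^{-1/\nu}\log y)$. This is trivial if $u<2^\nu c$. Otherwise put $s=\lfloor (u/c)^{1/\nu}/2\rfloor\ge1$, and draw $s$ columns independently in proportion to their weights. Since $cs^\nu<u$, two active rows have the same type on these columns. Hence some link is crossed by none of them. A union bound gives
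$$1\le y^{O(1)}(1-\delta_u)^s,$$
which proves the claim.

The final total weight is at most
$$cy^\nu\exp\Big(\sum_{u=2}^{y}\delta_u\Big)=2^{O(y^{1-1/\nu}\log y)}.$$
A column crossing $t$ chosen links has final weight $2^t$, so $t=O(y^{1-1/\nu}\log y)$. Columns of the same type cross the same links.

Because the links form a tree, we can choose nonzero scalars with $\lambda_j=\lambda\lambda_i$ for each chosen link $(i,j,\lambda)$. Then $x$ crosses this link exactly when $\lambda_ix_i\ne\lambda_jx_j$. Walk around the tree, traversing each edge twice, and order the rows by first visit. The sequence for a column crossing $t$ links changes value at most $2t$ times. ∎

### 3.2 Halving the rows

Set
$$\theta=1-\frac1{2\nu},\qquad C_0=2\nu(\nu+1)+\nu+3,\qquad b=\lceil4C_0\ln n\rceil .$$

For a row set $Y$ with $|Y|\ge b$, cut the ordering of Lemma 7 into consecutive *blocks*, each with at least $b$ and fewer than $2b$ rows. The *zone* of a column $x$ in $Y$ is the union of the blocks on which $\lambda_ix_i$ is not constant. It depends only on the type of $x|_Y$, and it has size
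$$O\big(b\,|Y|^{1-1/\nu}\log|Y|\big).$$
Since $\log y=O(y^{1/(6\nu)})$, there is a threshold $y_0=O(b^{3\nu})$, with $y_0\ge\max\{b,c\}$, such that
$$|Y|>y_0\quad\Longrightarrow\quad\text{every zone in $Y$ has size at most }|Y|^\theta. \tag{2}$$

Define
$$L=y_0+ck^\nu b,\qquad h=1+\lfloor(2\nu-1)\log\mu\rfloor,$$
$$\sigma=\Big\lfloor\min\Big\{k^hL,\ \min_{j\ge0}k^j\max\{L,n^{\theta^j}\}\Big\}\Big\rfloor .$$

**Lemma 8.** *Given a row set $Z$, one can compute in polynomial time a set $S\subseteq Z$ with $|S|\le|Z|/2$ such that every $v\in\Sigma_k$ that vanishes on $S$ has at most $\sigma$ nonzero entries in $Z$.*

*Proof.* **Construction.** We build a rooted tree of row sets, with root $Z$, together with a family of *test sets*. A node $Y$ is treated in one of three ways.

- *Small:* $|Y|\le y_0$. The node is a leaf and contributes no test sets.
- *Medium:* $y_0<|Y|\le n^{1/k}$. The node is a leaf. Choose one column of each type on $Y$. For every $k$-tuple of these columns, with repetition allowed, partition $Y$ according to the row type on the tuple. Every part with at least $b$ rows is a test set.
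- *Large:* $|Y|>\max\{y_0,n^{1/k}\}$. Every block of $Y$ is a test set. The children of $Y$ are its zones, one for each column type on $Y$.

The ordering and the blocks are computed afresh at every large node.

**Size of the tree.** By (2), a node at depth $i$ has at most $n^{\theta^i}$ rows. A large node $Y$ has at most $c|Y|^\nu\le|Y|^{\nu+1}$ children. So the number of nodes at any one depth is at most
$$n^{(\nu+1)(1+\theta+\theta^2+\cdots)}=n^{2\nu(\nu+1)}.$$
Sizes strictly decrease along a branch and large nodes have more than two rows, so there are at most $n$ levels.

A medium node considers at most $|Y|^{(\nu+1)k}\le n^{\nu+1}$ tuples. Every node therefore contributes at most $n^{\nu+2}$ test sets. There are at most $n^{C_0}$ test sets in total, and the construction takes polynomial time.

A large node at depth $i$ satisfies $n^{\theta^i}>\max\{2,n^{1/k}\}$, and hence $\theta^{-i}<\mu$. Since
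$$\theta^{-1}=1+\frac1{2\nu-1}\ge2^{1/(2\nu-1)},$$
we get $i<(2\nu-1)\log\mu$. Thus the tree has height at most $h$.

**Choice of $S$.** If there are no test sets, take $S=\emptyset$. Otherwise repeatedly add to $S$ a row lying in the largest number of test sets not yet hit.

Each test set has at least $b$ rows, so each step hits at least a fraction $b/|Z|$ of the remaining ones. After $t>|Z|/4$ steps, the number remaining is at most $n^{C_0}e^{-tb/|Z|}<1$. Thus $S$ meets every test set. Since $|Z|\ge b\ge4$, we have $|S|\le|Z|/4+1\le|Z|/2$.

**Correctness.** Let $v$ be a combination of columns $x^1,\dots,x^k$, and suppose $v$ vanishes on $S$.

At a small node, $v$ has at most $y_0\le L$ nonzero entries.

At a medium node, the row types on $x^1,\dots,x^k$ partition $Y$ into at most $ck^\nu$ parts. On each part, $v$ is either identically zero or nowhere zero. A part with at least $b$ rows meets $S$, so $v$ vanishes on it. Hence $v$ has at most $ck^\nu b\le L$ nonzero entries in $Y$.

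At a large node, consider a block outside the zones of $x^1,\dots,x^k$. On this block $\lambda_iv_i$ is constant. The block meets $S$, so the constant is zero. Therefore the support of $v$ in $Y$ is covered by at most $k$ children of $Y$.

Apply the last statement repeatedly, starting at the root. The support of $v$ in $Z$ is covered by at most $k^h$ leaves, which gives the bound $k^hL$. If we stop after $j$ rounds, it is covered by at most $k^j$ nodes, each of which is a leaf or has depth $j$. This gives the bound $k^j\max\{L,n^{\theta^j}\}$. ∎

### 3.3 Proof of Theorem 6

We combine nested samples with parity checks, following the scheme used for graphs in [16]. If $\sigma\ge n$, output $A$. Assume from now on that $\sigma<n$.

Apply Lemma 8 repeatedly to obtain
$$[n]=S_0\supseteq S_1\supseteq\dots\supseteq S_t=\emptyset,\qquad t\le\log n+1.$$

Construct a matrix $V$ over $\mathbb F$ with $n$ columns and at most $\sigma\lceil\log n\rceil$ rows, in which every $\sigma$ columns are independent. If $|\mathbb F|\ge n$, take a Vandermonde matrix. Otherwise take a Vandermonde matrix over the smallest extension with at least $n$ elements, and expand its entries in a basis over $\mathbb F$.

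Let $P_i$ set the coordinates outside $S_i$ to zero, and define
$$Rv=(VP_0v,\ VP_1v,\ \dots,\ VP_{t-1}v).$$

Let $0\ne v\in\Sigma_k$, and let $i$ be the last index with $P_iv\ne0$. Then $v$ vanishes on $S_{i+1}$, so $P_iv$ has at most $\sigma$ nonzero entries. Hence $VP_iv\ne0$.

Thus $R$ is nonzero on every nonzero vector of $\Sigma_k$. It follows that $RA$ is a $k$-sketch, and its dimension is $O(\sigma\log^2n)$. Output $RA$ or $A$, whichever has fewer rows.

Since $L=O(k^\nu\log^{3\nu}n)$, the inequality $\sigma\le k^hL$ gives the first bound. For the second, take $j=\lceil(2\nu-1)\log(2/\varepsilon)\rceil$. Then $\theta^j\le\varepsilon/2$, so $d=O_\varepsilon(k^{j+\nu}n^\varepsilon)$. ∎

## 4. Proof of Theorem 1

We use the following consequence of the growth rate theorem of Geelen, Kung and Whittle [12].

> Let a minor-closed class of matroids omit some $U_{2,\ell}$ and, for every prime power $q$, some $\mathbb F_q$-representable matroid. Then there is a constant $c_0$ such that every simple rank-$s$ member has at most $c_0s^2$ elements.

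If $\mathcal C$ is thin, this applies both to $\mathcal C$ and to the class of its duals. Fix one integer $c_0$ that works for both. Passing from such growth bounds to counts of rows and columns is an idea also used in [6].

By row operations and a permutation of the columns, put $A$ in the form $[I\mid D]$. We show that this matrix is $(c_0+2,2)$-tame.

Keeping $s$ rows corresponds to contracting the unit columns of the other rows. The resulting minor has rank $s$, so it has at most $c_0s^2$ parallel classes. Including the zero vector, there are at most $c_0s^2+1$ column types.

Now keep $s$ columns, and let $D'$ consist of those that belong to $D$. The matrix $[-D'^{T}\mid I]$ represents the dual of $M([I\mid D'])$ and has rank at most $s$. So $D'$ has at most $c_0s^2+1$ row types. The kept unit columns are nonzero in at most $s$ rows, so they add at most $s$ types.

Theorem 6 with $\nu=2$, followed by Lemma 5, completes the proof. ∎

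## 5. Regular matroids

For regular matroids we make all columns sparse by row operations. The existence of such representations is known: Freedman and Hastings [10] treated cycle spaces of graphs, and Knauer [17] proved a logarithmic bound for regular matroids. We give a short deterministic construction with bound $O(\log^2n)$.

**Lemma 9.** *There is $\kappa=O(\log n)$ with the following property. Every regular matroid $M$ of rank $\rho$, where $1\le\rho\le n$, with nonnegative weights $w$ of total $W$, has a cocircuit of weight at most $\kappa W/(\rho+2)$.*

*Proof.* We induct on $\rho$. Delete loops and merge parallel elements, adding their weights, so that $M$ is simple. Let $g$ be the minimum weight of a cocircuit. Taking $\kappa\ge7$ settles $\rho\le5$, so assume $\rho\ge6$.

Suppose the ground set has a partition $(X,Y)$ with
$$r(X),r(Y)<\rho,\qquad r(X)+r(Y)\le\rho+2. \tag{3}$$
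The ranks $\rho_1,\rho_2$ of $M/X$ and $M/Y$ lie in $[1,\rho-1]$ and satisfy $\rho_1+\rho_2\ge\rho-2$. Cocircuits of these contractions are cocircuits of $M$. By induction,
$$g(\rho+2)\le g(\rho_1+2)+g(\rho_2+2)\le\kappa w(Y)+\kappa w(X)=\kappa W.$$

Now suppose no partition satisfies (3). In a simple binary matroid, two elements have rank 2 and four elements have rank at least 3. So $M$ is 3-connected and has no 3-separation with at least four elements on each side. By Seymour's theorem [23], such a regular matroid is graphic, cographic or $R_{10}$. The last has rank 5 and is already settled.

If $M$ is graphic, some vertex star has weight at most $2W/(\rho+1)$, and it contains a cocircuit.

If $M=M^*(G)$, then $G$ is connected with minimum degree at least 3, so $|V(G)|\le2\rho$. Delete the $\lfloor\rho/2\rfloor$ heaviest edges. Every remaining edge has weight at most $2W/\rho$, and the number remaining is at least
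$$|V(G)|-1+\rho/2\ge\tfrac76|V(G)|.$$
A graph of average degree at least $7/3$ has a cycle of length $O(\log|V(G)|)$ [2]. This cycle is a cocircuit of $M$ of weight $O(W\log\rho/\rho)$. ∎

**Proof of Theorem 2.** We may assume that $M=M(A)$ is simple, so that $m\le n(n+1)/2$ [15]. Start with all weights equal to 1.

For $i=1,\dots,n$, find a minimum-weight cocircuit $C_i$ of $M/\{e_1,\dots,e_{i-1}\}$. This takes deterministic polynomial time in a regular matroid (apply [13] to the dual). Choose $e_i\in C_i$, and double the weights on $C_i$.

By Lemma 9, the final total weight is at most
$$m\prod_{\rho=1}^n\Big(1+\frac{\kappa}{\rho+2}\Big)=2^{O(\log^2n)}.$$
So each element lies in at most $\Delta=O(\log^2n)$ of the $C_i$.

By total unimodularity, $C_i$ is the support of a $\{0,\pm1\}$-vector that is an integer combination of the rows of $A$. Let these vectors be the rows of $A'$. On the columns $e_1,\dots,e_n$, the matrix $A'$ is triangular with diagonal entries $\pm1$. Hence $A'$ represents $M$ over every field.

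Any combination of $k$ columns of $A'$ has at most $k\Delta$ nonzero entries. If $k\Delta\ge n$, use $A'$ as the sketch. Otherwise multiply $A'$ by the matrix $V$ of Section 3.3 with $\sigma=k\Delta$, and keep whichever of $A'$ and $VA'$ has fewer rows. The sketch has dimension $d=O(k\log^3n)$, and Lemma 5 gives the first assertion.

For the second assertion, let $\mathbb F=\mathbb F_{p^a}$ and build the sketch over $\mathbb F_p$. If $a\ge d$, apply (1) with base field $\mathbb F_p$ and $\mathbb K=\mathbb F$.

Otherwise $\log p\ge(\log|\mathbb F|)/d$. Build the sketch over $\mathbb Q$, with Vandermonde nodes $1,\dots,n$, and apply the Wronskian map of Lemma 5. Every minor of the result is an integer polynomial whose degree and coefficient bit lengths are at most an explicit bound $\beta=(k\log n)^{O(1)}$.

Substitute $X=2^{\beta+1}$. By Cauchy's root bound, nonzero minors remain nonzero, and they have $(k\log n)^{O(1)}$ bits. If $C$ is large enough, $p$ exceeds all their absolute values. Reduction modulo $p$ then gives the required representation. ∎

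## 6. Proof of Theorem 3

We first show how to force an arbitrary representation of a truncation to come from a linear map.

Let $e_0,\dots,e_n$ be the unit vectors of $\mathbb F_2^{n+1}$. Let $E$ be a set of nonzero vectors that contains every $e_i$ and every $e_0+e_i$ with $i\ge1$. Suppose $(B_x)_{x\in E}$ represents the $k$-truncation of $E$ in $\mathbb K^k$, where $\mathbb K=\mathbb F_{2^r}$ and $k\ge3$.

The set $\{e_0,e_i,e_0+e_i\}$ is a circuit, so $B_{e_0+e_i}=\alpha_iB_{e_0}+\beta_iB_{e_i}$ with $\alpha_i,\beta_i\ne0$. Define a linear map $T:\mathbb K^{n+1}\to\mathbb K^k$ by
$$Te_0=B_{e_0},\qquad Te_i=(\beta_i/\alpha_i)B_{e_i}.$$
Call $x\in E$ *matched* if $B_x$ is a nonzero multiple of $Tx$. All $e_i$ and all $e_0+e_i$ are matched.

**Lemma 10.** *Suppose $x\in E$ and $x=u+w=u'+w'$, where $u,w,u',w'$ are matched and span a space of dimension 3. Then $x$ is matched.*

*Proof.* The planes $\langle B_u,B_w\rangle$ and $\langle B_{u'},B_{w'}\rangle$ span a space of dimension 3, so their intersection has dimension 1. Both planes contain the nonzero vectors $B_x$ and $Tx=Tu+Tw=Tu'+Tw'$. ∎

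**Part 1.** The matroid $M(K_{k+2})$ is represented by the vectors $e_i$ and $e_i+e_j$ in $\mathbb F_2^{k+1}$. All of them are matched, by Lemma 10 and the identity
$$e_i+e_j=(e_0+e_i)+(e_0+e_j).$$
Choose $0\ne v\in\ker T\subseteq\mathbb K^{k+1}$.

Let $I$ be a nonempty set of coordinates, and fix $i_0\in I$. The vectors $e_j$ for $j\notin I$ and $e_{i_0}+e_i$ for $i\in I\setminus\{i_0\}$ are $k$ independent elements. They span the hyperplane $\sum_{i\in I}x_i=0$, so $T$ is injective on this hyperplane. Hence $\sum_{i\in I}v_i\ne0$.

The $k+1$ coordinates of $v$ are therefore linearly independent over $\mathbb F_2$, and $r\ge k+1$.

**Part 2: finding a remote point.** Regard the columns of $H$ as vectors in $\langle e_1,\dots,e_n\rangle$. A *prefix* of a column is obtained by setting to zero all coordinates after some index. Let $P$ consist of $e_1,\dots,e_n$ and all nonzero prefixes of columns, and put
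$$E=\{e_0\}\cup P\cup(e_0+P).$$
This set has rank $n+1$ and $O(n^3)$ elements. Run the assumed algorithm on it with $k=\lfloor n^\gamma\rfloor$, where $\gamma=\min\{1/2,\ \varepsilon/(2a+2)\}$. For large $n$ we have $k\ge3$ and $kr<n$.

We show by induction on Hamming weight that $w$ and $e_0+w$ are matched for every $w\in P$. This holds for weight 1. If $w$ has weight at least 2, write $w=u+e_i$ with $u$ a shorter nonzero prefix. Apply Lemma 10 first to
$$e_0+w=(e_0+u)+e_i=(e_0+e_i)+u,$$
and then to
$$w=u+e_i=e_0+(e_0+w).$$

Now restrict $T$ to the $\mathbb F_2$-span of $e_1,\dots,e_n$. This is an $\mathbb F_2$-linear map into a space of dimension $kr<n$, so we can compute a nonzero vector $v$ in its kernel.

Suppose $v$ were a sum of at most $k$ columns of $H$. A shortest such sum uses independent columns. Their images under $T$ are independent because they are matched, yet they sum to $Tv=0$. This is a contradiction, so $v$ is the required vector.

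**Part 2: refuting Hypothesis H.** We use the hashing argument of Ren, Wang and Zhong [22]. Let $H\in\mathbb F_2^{N\times2N}$ and $n=\lfloor N/3\rfloor$. On input $(H,y)$, guess $Q\in\mathbb F_2^{n\times N}$. Accept if the algorithm just constructed, run on $QH$, outputs $Qy$.

If $y$ is a sum of at most $N^{\gamma/2}\le n^\gamma$ columns of $H$, then $Qy$ is a sum of that many columns of $QH$. So $y$ is rejected.

Let $Y$ be the set of nonzero rejected vectors, and suppose $|Y|>4^n$. For uniformly random $Q$, the vectors $Qy$ with $y\in Y$ are uniform and pairwise independent. By Chebyshev's inequality, a fixed vector of $\mathbb F_2^n$ lies outside $QY$ with probability at most $2^n/|Y|<2^{-n}$. By a union bound, some $Q$ has $QY=\mathbb F_2^n$. That $Q$ makes some $y\in Y$ accepted, a contradiction.

So at most $4^n+1<2^{N-1}$ vectors are rejected, and Hypothesis H is false. ∎

## 7. An application to representative families

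Given $t$ independent sets of size $s$ in a represented matroid of rank $k$, the deterministic algorithm of [8, 9] computes a $(k-s)$-representative subfamily of size at most $\binom ks$. It uses
$$O\Big(t\binom ks s^\omega+t\binom ks^{\omega-1}\Big)$$
field operations, where $\omega$ is the matrix multiplication exponent. For matroids of rank $n>k$, the deterministic algorithms of [20] multiply this cost by at least a factor $n$.

For a thin class over a fixed finite field, run the rank-$k$ algorithm on the representation in Theorem 1(2). After polynomial-time preprocessing, the extra factor is only the cost of arithmetic in an extension of degree $d$, which is $d\,\mathrm{polylog}\,d$. For regular matroids it is $k\,\mathrm{polylog}\,n$.
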